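\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\N{{\mathcal N}}
\def\I{{\mathcal I}}
\def\V{{\mathcal V}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dlog}{dlog}
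\DeclareMathOperator{\Log}{Log}
\def\SL{{\rm SL}}

\begin{document}
\setcounter{tocdepth}{1}
\title{The algebraic $K$-theory of the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebraic $K$-groups of the Fargues-Fontaine curve attached to a $p$-adic field $E$ and an algebraically closed perfectoid field $F$, relative to those of $E$. In every positive degree the relative group is a $\Q$-vector space whose dimension is the cardinality of $F$. The same holds for $SK_1$ of Fontaine's principal ideal domain $B_e$, and $\SL_r(B_e)$ is not generated by elementary matrices for any $r\geq 2$. The new classes are detected by derivations, which we construct using Harder-Narasimhan filtrations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a finite extension of $\Q_p$ and let $F$ be a complete and algebraically closed non-archimedean field containing the residue field of $E$. Let $X$ be the schematic curve that Fargues and Fontaine attach to these data in \cite{FF}. It is a regular noetherian $E$-scheme of dimension one which is not of finite type. The complement of a closed point $\infty$ is the spectrum of a principal ideal domain $B_e$. For $E=\Q_p$, $F=\mathbb C_p^\flat$ and the usual choice of $\infty$, this is Fontaine's ring $B_{\rm cris}^{\varphi=1}$.

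As far as coherent sheaves are concerned, $X$ is close to the projective line over $E$. By \cite{FF} its Picard group is $\Z$, we have $H^1(X,\O)=0$, and all Harder-Narasimhan filtrations split. For the \'etale topology, $X$ is close to $\Spec E$ instead. Fargues \cite{Far} proves that $\Br(X)=0$, and that in degrees at most two the \'etale cohomology of $X$ with finite locally constant coefficients is the Galois cohomology of $E$.

These results give $K_0(X)=\Z^2$. To our knowledge, the groups $K_n(X)$ and $K_n(B_e)$ have not been determined for any $n\geq1$, and the two analogies suggest different answers. The second one points to $K_n(X)=K_n(E)$. The first one points to $K_n(X)=K_n(E)^2$ and $K_n(B_e)=K_n(E)$, as in Quillen's computations \cite{Qui} for the projective and the affine line. For $n=1$ the last equality is an elementary question: is every matrix of determinant one over $B_e$ a product of elementary matrices, at least after enlarging its size? For a polynomial ring this follows from the Euclidean algorithm. The ring $B_e$ is only almost Euclidean in the sense of \cite{FF}, so that a remainder may have the same degree as the divisor.

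In this article we compute the $K$-groups of $X$ relative to those of $E$, and find that neither prediction is correct. Let $K(X/E)$ be the cofibre of $K(E)\to K(X)$. Its homotopy groups fit into a long exact sequence
$$\cdots\to K_n(E)\to K_n(X)\to K_n(X/E)\to K_{n-1}(E)\to\cdots.$$
Our main result, Theorem \ref{thmmain}, states that
$$K_0(X/E)\cong\Z,\qquad K_n(X/E)\cong\Q^{(\#F)}\ \text{ for all }n\geq1,$$
and that
$$K_1(X)\cong K_1(B_e)\cong E^\times\oplus\Q^{(\#F)}.$$
Here $\Q^{(\#F)}$ is a $\Q$-vector space whose dimension is the cardinality of $F$. Thus with finite coefficients $X$ has the same higher $K$-groups as $E$, whereas rationally they are as large as their cardinality permits. Removing finitely many points does not make the new classes disappear. By Theorem \ref{thmrank}, for every non-empty open $U\subseteq X$ and every $n\geq1$, the classes in $K_n(U)$ that vanish at the generic point form a group of rank $\#F$. In Corollary \ref{cormatrix} we show that a matrix in $\SL_2(B_e)$ whose first row consists of two sufficiently general elements of degree one already has infinite order in $K_1(B_e)$.

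Let us explain the proof. The statement with finite coefficients follows rather formally from Fargues' theorem and the norm residue theorem. It shows at the same time that the new classes are divisible, so that no invariant with finite coefficients can detect them. We use logarithmic differential forms instead, following the principle behind Mumford's theorem on zero-cycles \cite{Mum} and its $K$-theoretic form due to Bloch \cite{Blo}. For this we need vector fields, and $X$ comes with no natural ones.

We therefore consider abstract derivations of finitely generated subfields of the function field. They form vector bundles on $X$, and we study the part of positive slope in their Harder-Narasimhan filtrations. A priori this part is not defined over the subfield. We show that it becomes so after an enlargement, and that it then is a foliation with algebraic leaves. This leads to the dichotomy of Theorem \ref{thmfree}. Either a closed point can be moved arbitrarily by derivations of positive slope, whatever finite set of algebraic relations we ask them to respect, or it is part of a solution of a polynomial system with finite-dimensional tangent space. By Theorem \ref{thmsmall}, the points of the second kind come from a countable union of compact subsets of an infinite-dimensional Banach space. So most points are of the first kind.

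Several of these ideas have a history in other settings. That the positive part of a tangent bundle is closed under the Lie bracket goes back to Miyaoka \cite{Miy}. Algebraicity of leaves under a positivity assumption is due to Bogomolov and McQuillan \cite{BM} and to Bost \cite{Bos}, building on Hartshorne \cite{Har}; see also \cite{CP}. Our proof of Proposition \ref{propalg} adapts Bost's slope argument. The dichotomy is analogous to Kirby's description \cite{Kir} of exponential algebraicity in terms of derivations. On the Fargues-Fontaine curve, slopes of pulled back tangent bundles appear in the Jacobian criterion of Fargues and Scholze \cite[IV.4]{FS} and in the work of Ivanov and Weinstein \cite{IW}, but we do not use these results. The first principal ideal domains with non-trivial $SK_1$ were constructed by Ischebeck \cite{Isc} and Grayson \cite{Gra}, in answer to a question of Bass. Finally, $K$-theory meets perfectoid geometry in \cite{AMM}, which treats perfectoid rings, and in \cite{Hes}, which explains how $X$ arises from topological cyclic homology. These works address different questions from ours.

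Section \ref{secfinite} treats finite coefficients. In Sections \ref{secder} and \ref{secsmall} we construct the derivations, and in Section \ref{secclasses} we apply them to $K$-theory. The appendix contains two lemmas on valued fields.

\section*{Notation}
The following notation and facts are used throughout. Unless we give another reference, the facts are from \cite[Ch.~4, 6, 8]{FF}.
\begin{itemize}
\item $\pi$ is a uniformizer of $E$ and $\mathbb F_q\subset F$ is its residue field. The absolute value of $F$ is non-trivial, so $\#F\geq\#E=2^{\aleph_0}$. The rank of an abelian group $A$ is the dimension of $A_\Q=A\otimes\Q$.
\item $B=B_F$ is the Fr\'echet algebra of \cite{FF}, $P_d=B^{\varphi=\pi^d}$, and $X=\Proj\bigoplus_{d\geq0}P_d$. For a finite extension $E'$ of $E$, the base change $X_{E'}$ is the curve attached to $E'$ and $F$.
\item $L$ is the function field and $\eta$ the generic point of $X$. For a closed point $x$ we denote by $\O_x$, $\m_x$, $v_x$ and $C_x$ the local ring, its maximal ideal, the valuation and the residue field. Each $C_x$ is algebraically closed. We have $H^0(X,\O)=E$, closed points have degree one, and $\deg:\Pic(X)\cong\Z$.
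\item We fix a closed point $\infty$ and a non-zero $t\in P_1$ vanishing there. Let $X^\circ$ be the set of all other closed points. We put $B_e^{\leq d}=H^0(X,\O(d\infty))=t^{-d}P_d$.
\item For $x\in X^\circ$ let $\tau_x\in B_e^{\leq1}$ be a function with divisor $[x]-[\infty]$. It is unique up to $E^\times$, and every non-constant element of $B_e^{\leq1}$ is of this form. We have $L^\times=E^\times\times\bigoplus_{x\in X^\circ}\tau_x^\Z$.
\item Every vector bundle on $X$ is a direct sum of stable bundles $\O(\lambda)$ with $\lambda\in\Q$, and slopes add under tensor products. We have $H^0(X,\O(\lambda))=0$ if and only if $\lambda<0$, and $H^1(X,\O(\lambda))=0$ if and only if $\lambda\geq0$. A bundle with slopes $\leq0$ embeds into a trivial bundle. The zero bundle satisfies every condition on slopes.
\item $\V^{>0}$ is the step of the Harder-Narasimhan filtration of $\V$ collecting the positive slopes. It is functorial in $\V$, and each of its non-zero coherent quotients has positive degree.
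\item $H^0(X,-)$ is a functor from coherent sheaves to $E$-Banach spaces and continuous maps, compare also \cite{Col}. The products $P_d\times P_{d'}\to P_{d+d'}$ are continuous, and $P_1$ has infinite dimension.
\item Let $\m_F$ be the maximal ideal of the valuation ring of $F$. The map
$$\Log:\m_F\to P_1,\qquad a\mapsto\sum_{i\in\Z}\pi^i[a^{q^{-i}}]$$
is a homeomorphism, compare also \cite[II.2.2]{FS}. An isometric embedding $F'\to F$ over $\mathbb F_q$ induces an injective map of $E$-algebras $B_{F'}\to B_F$ that is compatible with $\Log$.
\item Derivations and K\"ahler differentials are those of abstract rings. No continuity is required.
\end{itemize}

\section{$K$-theory with finite coefficients}\label{secfinite}

\subsection{\'Etale cohomology}
Let $\ell$ be a prime, possibly equal to $p$. In degrees at most two, the second part of the next lemma is due to Fargues \cite{Far}.

\begin{lemma}\label{lemetale}
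Let $j\in\Z$.
\begin{enumerate}
\item $H^i(U,\mu_\ell^{\otimes j})=0$ for every open $U\subseteq X$ and every $i\geq3$.
\item $H^i(E,\mu_\ell^{\otimes j})\to H^i(X,\mu_\ell^{\otimes j})$ is an isomorphism for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume that $\mu_\ell\subset E$, because $[E(\mu_\ell):E]$ is prime to $\ell$. By \cite[Section 2]{Far} we have $\Br(X)=0$. All residues of a class in $\Br(L)$ vanish since the $C_x$ are algebraically closed. Hence $H^2(L,\Z/\ell)=\Br(L)[\ell]=0$. By the norm residue theorem \cite{Voe}, the ring $H^*(L,\Z/\ell)$ is generated in degree one, so it vanishes in all degrees $\geq2$. By purity for discrete valuation rings, $H^i_x(U,\Z/\ell)\cong H^{i-2}(C_x,\Z/\ell)=0$ for $i\neq2$. Now (1) follows from the localization sequence.

For (2), the Hochschild-Serre spectral sequence reduces us to showing that $H^i(X_{\overline E},\mu_\ell)=0$ for $i>0$. For $i\geq3$ we apply (1) to all $X_{E'}$. Pullback along $X_{E'}\to X$ multiplies degrees by $[E':E]$. Thus $X_{\overline E}$ has unit group $\overline E{}^\times$, Picard group $\Q$ and trivial Brauer group, and the Kummer sequence settles the cases $i=1,2$.
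\end{proof}

\subsection{Comparison with the base field}
We use the motivic filtration in the following form. Let $Y$ be a separated regular noetherian $\Q$-scheme of finite dimension, and let $\varepsilon$ be the morphism from its \'etale site to its Zariski site. Then the spectrum $K(Y)/\ell$ has a functorial, complete and exhaustive descending filtration, indexed by $j\geq0$, with graded pieces
\begin{equation}\label{eqmot}
R\Gamma_{\rm Zar}(Y,\tau_{\leq j}R\varepsilon_*\mu_\ell^{\otimes j})[2j].
\end{equation}
For smooth varieties this is the filtration of \cite{FrS} and \cite{Lev}, combined with the Beilinson-Lichtenbaum conjecture proved in \cite{Voe}. Its $j$th step is Zariski-locally $j$-connective, and the statement extends to regular $\Q$-schemes by Popescu's theorem \cite{Pop} and Zariski descent.

\begin{prop}\label{propfinite}
We have $K_0(X/E)\cong\Z$, and $K_n(X/E)$ is a $\Q$-vector space for every $n\geq1$. In particular, $K_n(E;\Z/m)\cong K_n(X;\Z/m)$ for all $m,n\geq1$.
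\end{prop}
\begin{proof}
The first assertion holds because $K_0(X)=\Z\oplus\Pic(X)$. We compare \eqref{eqmot} for $\Spec E$ and for $X$. For $j=0$ both complexes are $\Z/\ell$. For $j\geq2$ the truncation has no effect, by Lemma \ref{lemetale}(1) and because $E$ has cohomological dimension two. The two complexes then agree by Lemma \ref{lemetale}(2). For $j=1$, the complex $\tau_{\leq1}R\varepsilon_*\mu_\ell$ is the fibre of $\ell:\mathbb G_m\to\mathbb G_m$. The cofibre of $E^\times\to R\Gamma_{\rm Zar}(X,\mathbb G_m)$ is $\Z[-1]$, so the cofibre on this graded piece is $\Z/\ell$, in degree zero.

Thus $\pi_n(K(X/E)/\ell)=0$ for all $n\geq1$ and all $\ell$. This group is an extension of $K_{n-1}(X/E)[\ell]$ by $K_n(X/E)/\ell$, and the proposition follows.
\end{proof}

For a non-empty open $U\subseteq X$ let $N_n(U)$ be the kernel of $K_n(U)\to K_n(L)$. In particular, $N_1(U)=SK_1(U)$. Quillen's localization sequence \cite{Qui} gives an exact sequence
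\begin{equation}\label{eqloc}
K_{n+1}(L)\xrightarrow{(\partial_x)}\bigoplus_{x\in U\text{ closed}}K_n(C_x)\to N_n(U)\to0.
\end{equation}

\begin{cor}\label{corsk}
$SK_1(U)$ is a $\Q$-vector space for every non-empty open $U\subseteq X$.
\end{cor}
\begin{proof}
The determinant splits $K_1(E)\to K_1(X)$, and $K_0(E)\to K_0(X)$ is injective. So $SK_1(X)\cong K_1(X/E)$. By \eqref{eqloc}, $SK_1(U)$ is the quotient of this $\Q$-vector space by the image of the divisible group $\bigoplus_{x\notin U}C_x^\times$.
\end{proof}

\section{The Harder-Narasimhan filtration of bundles of derivations}\label{secder}

\subsection{Free points and bound points}
For a finite set $\Sigma\subset X^\circ$ let $k_\Sigma\subset L$ be the field generated over $E$ by the $\tau_y$ with $y\in\Sigma$. A $\Sigma$-monomial is an element of $E^\times\times\bigoplus_{y\in\Sigma}\tau_y^\Z$.

\begin{definition}
Let $S\subset X^\circ$ be finite and non-empty.
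\begin{enumerate}
\item For a finite set $\Sigma$ with $S\subseteq\Sigma\subset X^\circ$ we embed $\Der_{k_S}(k_\Sigma,L)$ into $L^\Sigma$ by $D\mapsto(D\tau_y)_y$. Let $\T_{\Sigma/S}$ be the subbundle of $\O(\infty)^\Sigma$ with this generic fibre.
\item A point $x\in X^\circ$ is \emph{bound} over $S$ if there is a finite $\Sigma\supseteq S\cup\{x\}$ such that $\T_{\Sigma/S}$ has slopes $\leq0$. Otherwise $x$ is \emph{free} over $S$.
\end{enumerate}
\end{definition}

\begin{remark}\label{remmono}
These notions do not depend on the choice of the $\tau_y$, and the points of $S$ are bound over $S$. Let $x$ be any closed point, and let $D$ be in the stalk of $\T_{\Sigma/S}$ at $x$. Then $D\tau_y/\tau_y$ lies in $\O_x$ for $y\neq x$, and in $\m_x^{-1}$ for $y=x$. For a $\Sigma$-monomial $g$ we have
\begin{equation}\label{eqmono}
Dg/g=\sum_{y\in\Sigma}v_y(g)\,D\tau_y/\tau_y.
\end{equation}
Hence $Dg/g\in\m_x^{-1}$, and $Dg\in\O_x$ whenever $g\in\O_x$.
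\end{remark}

The aim of this section is the following theorem.

\begin{thm}\label{thmfree}
Let $x$ be free over $S$. Then for every finite $\Sigma\supseteq S\cup\{x\}$ the map
$$H^0(X,\T_{\Sigma/S}^{>0})\to B_e^{\leq1},\qquad D\mapsto D\tau_x$$
is surjective.
\end{thm}

\subsection{Models}
For the proof we fix $S$ and work with a larger class of bundles.

\begin{definition}
A \emph{model} is a finite subset $w\subset L^\times$ that is stable under $g\mapsto g^{-1}$. We put $k_w=k_S(w)$. Let $\T(w)$ be the vector bundle with generic fibre $\Der_{k_S}(k_w,L)$ and stalks
$$\T(w)_x=\{D\mid D(w\cap\O_x)\subseteq\O_x\}.$$
\end{definition}

This is indeed a vector bundle. If $(g)_\infty$ is the divisor of poles of $g$, then $D\mapsto(Dg)_g$ identifies it with a subbundle of $\bigoplus_{g\in w}\O(2(g)_\infty)$. For $w\subseteq w'$, restriction of derivations defines a map $\T(w')\to\T(w)$. It is generically surjective, as we are in characteristic zero.

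\begin{const}\label{constplus}
Let $w$ be a model, let $\F=\T(w)^{>0}$ and let $\rho$ be its rank. A \emph{frame} is a tuple $z\in w^\rho$ such that $D\mapsto(Dz_i)_i$ is an isomorphism $\F_\eta\to L^\rho$. We denote by $\partial^z_1,\dotsc,\partial^z_\rho$ the basis of $\F_\eta$ with $\partial^z_iz_j=\delta_{ij}$. The frame is \emph{adapted} to a closed point $x$ if the $\partial_i^z$ form a basis of $\F_x$. Since $\F_x$ is a direct summand of $\O_x^{w\cap\O_x}$, every $x$ has an adapted frame.

Let $w^+$ be the model obtained from $w$ by adding all non-zero elements $\partial^z_ig$ and their inverses, where $z$ runs through the frames, $1\leq i\leq\rho$ and $g\in w$.
\end{const}

By construction, $\F_\eta$ is defined over $k_{w^+}$. The next lemma expresses the infinitesimal rigidity of the Harder-Narasimhan filtration.

\begin{lemma}\label{lemrigid}
The kernel $\N$ of $\T(w^+)\to\T(w)$ has slopes $<0$.
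\end{lemma}
\begin{proof}
Let $\Phi\subseteq\F_\eta$ be the set of derivations with values in $k_{w^+}$. For every frame $z$, the $\partial_i^z$ form a $k_{w^+}$-basis of $\Phi$. Let $D\in\N_\eta=\Der_{k_w}(k_{w^+},L)$. For $\partial\in\Phi$ the composite $D\circ\partial:k_w\to L$ is a derivation, because $D$ kills $k_w$. Its class modulo $\F_\eta$ is $k_{w^+}$-linear in $\partial$. We obtain an $L$-linear map
$$\N_\eta\to\Hom(\F_\eta,\T(w)_\eta/\F_\eta).$$
Suppose that $D$ is in its kernel. Then $D\circ\partial_i^z$ lies in $\F_\eta$ and kills all $z_j$, so it is zero. Thus $D$ kills $w^+$, and the map is injective.

Now let $D\in\N_x$ and let $z$ be adapted to $x$. For $g\in w\cap\O_x$, the element $\partial_i^zg$ is zero or lies in $w^+\cap\O_x$. Hence $D(\partial_i^zg)\in\O_x$, that is, $D\circ\partial_i^z\in\T(w)_x$. So $\N$ is a subsheaf of $\F^\vee\otimes(\T(w)/\F)$, which has slopes $<0$.
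\end{proof}

\subsection{Algebraicity of the positive part}

\begin{prop}\label{propalg}
Let $f\in L^\times$. Assume that $f$ belongs to a model $w$ such that the generic fibre of $\T(w)^{>0}$ kills $f$. Then there are models $u\subseteq w'$ with $f\in u$ such that the image of $\T(w')\to\T(u)$ has slopes $\leq0$.
\end{prop}
\begin{proof}
Among the models satisfying the assumption we choose $w$ such that the degree of $\F=\T(w)^{>0}$ is minimal. Let $\rho$ be the rank of $\F$. If $\rho=0$ we take $u=w'=w$, so assume that $\rho>0$. Put $w_0=w$ and $w_{j+1}=w_j^+$.

\smallskip
{\it Claim 1.} The maps $\T(w_{j+1})^{>0}\to\T(w_j)^{>0}$ are isomorphisms.

The kernel of such a map has degree $\leq0$ by Lemma \ref{lemrigid}, with equality only if it vanishes. The cokernel has degree $\geq0$, again with equality only if it vanishes. So the degree of $\T(w_j)^{>0}$ drops unless the map is an isomorphism. All $w_j$ satisfy the assumption of the proposition, and the claim follows from the minimality of $w$.

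\smallskip
We identify all these bundles with $\F$. Then $\F_\eta$ consists of derivations from $k=\bigcup_jk_{w_j}$ to $L$. A frame $z$ of $w$ is a frame of each $w_j$, so $\partial_i^z(w_j)\subseteq w_{j+1}\cup\{0\}$. In particular, the $\partial_i^z$ map $k$ to itself. They form a basis of the $k$-vector space $\Phi$ of all elements of $\F_\eta$ with this property. For a closed point $x$ let $A_x\subseteq\O_x$ be the $E$-algebra generated by all $w_j\cap\O_x$. If $z$ is adapted to $x$, then
\begin{equation}\label{eqstable}
\partial_i^z(A_x)\subseteq A_x.
\end{equation}

{\it Claim 2.} For every frame $z$ of $w$, the $\partial_i^z$ commute on $k$.

Taking the Lie bracket, restricting to $k_{w_j}$ and reducing modulo $\F_\eta$ defines an alternating $k$-bilinear map $\Phi\times\Phi\to\T(w_j)_\eta/\F_\eta$. By \eqref{eqstable} it extends to a map of vector bundles $\bigwedge^2\F\to\T(w_j)/\F$. The source has slopes $>0$ and the target has slopes $\leq0$, so this map is zero. Thus the restriction of $[\partial_i^z,\partial_l^z]$ to $k_{w_j}$ lies in $\F_\eta$. It kills $z_1,\dotsc,z_\rho$ and therefore vanishes. This proves the claim.

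\smallskip
Let $c\subseteq k$ be the field of elements killed by $\Phi$. It contains $k_S$ and $f$.

\smallskip
{\it Claim 3.} The transcendence degree of $c(w)$ over $c$ is at most $\rho$.

Let $\mathcal D_m$ be the left $k$-vector space of operators on $k$ spanned by the products of at most $m$ elements of $\Phi$, and let $\mathcal D_{-1}=0$. By Claim 2, for any frame $z$ it is spanned by the monomials $(\partial^z)^\beta$ with $|\beta|\leq m$. So its dimension is at most $(m+1)^\rho$.

Fix $N\geq1$, and let $V\subset k$ be the $E$-span of the products $\prod_{g\in w}g^{a_g}$ with $0\leq a_g\leq N$. For $\xi=\sum v_i\otimes a_i\in V\otimes_EL$ and $\theta\in\mathcal D_m$ we write $\theta\xi=\sum a_i\theta(v_i)$. Let $\mathcal M^m$ be the subbundle of $V\otimes_E\O$ whose generic fibre consists of the $\xi$ with $\mathcal D_{m-1}\xi=0$. For such $\xi$, the expression $(D_1\dotsm D_m)\xi$ is $k$-multilinear in $D_1,\dotsc,D_m\in\Phi$. We claim that this defines an injective map of sheaves
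\begin{equation}\label{eqjet}
\mathcal M^m/\mathcal M^{m+1}\hookrightarrow(\F^\vee)^{\otimes m}\otimes\O(N\Delta),\qquad\Delta=\sum_{g\in w}(g)_\infty.
\end{equation}
Injectivity on generic fibres holds by definition. To check that the map is regular at $x$, let $z$ be adapted to $x$ and let $h=\prod_{g\in w\setminus\O_x}g^{-N}$. Then $h^{-1}$ generates $\O(N\Delta)_x$, and $hV\subseteq A_x$. For $|\beta|=m$, the operator $(\partial^z)^\beta\circ h-h(\partial^z)^\beta$ lies in $\mathcal D_{m-1}$. If $\xi=\sum v_i\otimes a_i\in\mathcal M^m_x$ with $a_i\in\O_x$, then \eqref{eqstable} yields
$$h\cdot(\partial^z)^\beta\xi=\sum a_i\,(\partial^z)^\beta(hv_i)\in\O_x,$$
as required.

Let $r_m$ be the rank of $\mathcal M^m/\mathcal M^{m+1}$, let $r=\sum_mr_m$, let $d=\deg\Delta$, and let $\mu>0$ be the smallest slope of $\F$. Note that $d>0$, because $\rho>0$. The quotient of $V\otimes\O$ by $\mathcal M^\infty=\bigcap_m\mathcal M^m$ has rank $r$ and non-negative degree. Hence \eqref{eqjet} implies
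$$\sum_mr_m(Nd-m\mu)\geq0.$$
The factor $Nd-m\mu$ is always at most $Nd$, and it is less than $-Nd$ for $m>2Nd/\mu$. So the indices $m\leq2Nd/\mu$ account for at least half of $r$, and
\begin{equation}\label{eqbound}
r\leq2\,(2Nd/\mu+1)^\rho.
\end{equation}

On the other hand, let $v_1,\dotsc,v_s\in V$ be linearly independent over $c$. Then $s\leq r$. Indeed, otherwise there are $a_i\in L$, not all zero, with $\sum a_i\theta(v_i)=0$ for all $\theta\in\bigcup_m\mathcal D_m$. These equations have coefficients in $k$, so we may take $a_i\in k$. Choose such a solution with as few non-zero entries as possible, one of them equal to $1$. For $D\in\Phi$, the tuple $(Da_i)$ is a solution with fewer non-zero entries, so it vanishes. Thus $a_i\in c$, and $\theta=1$ gives a contradiction.

If $w$ contained $\rho+1$ elements that are algebraically independent over $c$, we could take $s=(N+1)^{\rho+1}$. This contradicts \eqref{eqbound} for large $N$, and Claim 3 is proved.

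\smallskip
Fix a frame $z$ of $w$. Its entries are algebraically independent over $c$, because $\partial^z_iz_j=\delta_{ij}$. By Claim 3 there is a model $u\subset c$ containing $f$ such that $k_u(w)$ is algebraic over $k_u(z)$. The field $k_u(z)$ is stable under the $\partial_i^z$, and hence so is its algebraic extension $k_u(w)$. For any frame $z'$ of some $w_j$, the basis $\partial^{z'}$ arises from $\partial^z$ by inverting the matrix $(\partial_i^zz'_l)$. By induction, $k_u(w)$ therefore contains all $w_j$. So $k=k_u(w)$ is finitely generated over $k_S$, and $k=k_{w_j}$ for some $j$. Furthermore, $\Der_{k_u}(k,L)$ has dimension $\rho$ and contains $\F_\eta$, so the two spaces are equal.

Let $w'=w_j\cup u$. Then $\T(w')$ is a subsheaf of $\T(w_j)$, and the kernel of $\T(w')\to\T(u)$ is $\T(w')\cap\F$. The image thus embeds into $\T(w_j)/\F$, which has slopes $\leq0$.
\end{proof}

The bundle $\T(u)$ may be larger than this image, and may have positive slopes. The next lemma corrects this, and takes us back to the bundles $\T_{\Sigma/S}$.

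\begin{lemma}\label{lemback}
Let $u\subseteq w$ be models such that the image $\I$ of $\T(w)\to\T(u)$ has slopes $\leq0$. Then every zero in $X^\circ$ of an element of $u$ is bound over $S$.
\end{lemma}
\begin{proof}
The sheaves $\I$ and $\T(u)$ agree outside a finite set $\Xi$ of closed points. For $x\in\Xi$ let $M_x\subset\Omega_{L/E}$ be the $\O_x$-span of the $dg$ with $g\in w\cap\O_x$, and let $M'_x=M_x\cap L\,dk_u$. Let $\overline M{}'_x\subseteq\overline M_x$ be their images in $\Omega_{L/k_S}$. Since $k_S\subseteq k_u$, we have $\overline M{}'_x=\overline M_x\cap L\,dk_u$, which is a direct summand of the finite free module $\overline M_x$. Now $\T(w)_x=\Hom(\overline M_x,\O_x)$, so $\I_x$ consists of the $D\in\Der_{k_S}(k_u,L)$ that map $M'_x$ into $\O_x$.

By Lemma \ref{lemneron} there is a finite set $u'$ with $u\subseteq u'\subset k_u^\times$ such that
$$M'_x\subseteq\sum_{g\in u'\cap\O_x}\O_x\,dg+\sum_{g\in u'}\m_x\dlog g\qquad\text{for all }x\in\Xi.$$
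Let $\Sigma$ consist of $S$ and of the zeros and poles in $X^\circ$ of the elements of $u'$. These elements are then $\Sigma$-monomials. By Remark \ref{remmono}, restriction to $k_u$ defines a map $\T_{\Sigma/S}\to\I$.

Let $\N$ be its kernel. For $y\in\Sigma\setminus S$ choose $g\in u'$ with $v_y(g)\neq0$. If $D\in\N_y$, then $Dg=0$, and \eqref{eqmono} shows that $D\tau_y/\tau_y\in\O_y$. So $D\mapsto(D\tau_y/\tau_y)_y$ embeds $\N$ into the trivial bundle $\O^\Sigma$. Thus $\N$ and $\I$ have slopes $\leq0$, and the same follows for $\T_{\Sigma/S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfree}]
Let $\F=\T_{\Sigma/S}^{>0}$ and let $\psi:\F\to\O(\infty)$ be given by $D\mapsto D\tau_x$. Suppose that $\psi=0$. Fix $s\in S$, and let $w$ be the model consisting of the $\tau_y^{\pm1}$ and $(\tau_y/\tau_s)^{\pm1}$ for $y\in\Sigma$. Then $k_w=k_\Sigma$. The $\tau_y$ are regular away from $\infty$, the $\tau_y/\tau_s$ are regular at $\infty$, and our derivations kill $\tau_s$. Hence $\T(w)\subseteq\T_{\Sigma/S}$, and $\T(w)^{>0}$ kills $\tau_x$. By Proposition \ref{propalg} and Lemma \ref{lemback}, $x$ is bound over $S$, a contradiction.

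So the image of $\psi$ is a subsheaf of $\O(\infty)$ of positive degree, and $\psi$ is surjective. Let $\mathcal Q$ be a quotient of $\ker\psi$. Then $\F$ has a quotient that is an extension of $\O(\infty)$ by $\mathcal Q$, whence $\deg\mathcal Q+1>0$. It follows that $\ker\psi$ has slopes $\geq0$. Thus $H^1(X,\ker\psi)=0$, which proves the theorem.
\end{proof}

\section{The size of the set of bound points}\label{secsmall}

So far we do not know that free points exist. This is where the topology of $B_e^{\leq1}$ enters.

\begin{thm}\label{thmsmall}
Let $S\subset X^\circ$ be finite and non-empty. The union of the lines $E\tau_x$, for $x$ bound over $S$, is contained in a countable union of compact subsets of $B_e^{\leq1}$.
\end{thm}

We need a special case of the strictness of morphisms of Banach-Colmez spaces \cite{Col}, for which we include a short proof.

\begin{lemma}\label{lemclosed}
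Let $\V\to\V'$ be a map of vector bundles whose kernel $\N$ has slopes $\leq0$. Then $H^0(X,\V)\to H^0(X,\V')$ has finite-dimensional kernel and closed image.
\end{lemma}
\begin{proof}
Choose an embedding $\N\hookrightarrow\O^r$. It shows that the kernel has finite dimension. Let $\I=\V/\N$, and let $0\to\O^r\to\mathcal W\to\I\to0$ be the pushout of $0\to\N\to\V\to\I\to0$. Our map factors as
$$H^0(X,\V)\to H^0(X,\mathcal W)\to H^0(X,\I)\to H^0(X,\V').$$
The outer maps come from injections of sheaves. Their images are kernels of continuous maps, so they are closed embeddings. The middle map is surjective with kernel $E^r$, because $H^1(X,\O)=0$. It therefore takes closed subspaces to closed subspaces.
\end{proof}

For integers $N,r,d\geq1$ let $\Pi$ be the finite-dimensional space of polynomials over $E$ of degree at most $d$ in $\#S+N$ variables. We write $\tau_S=(\tau_s)_{s\in S}$ and consider the continuous polynomial map
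$$\Psi:\Pi^r\times(B_e^{\leq1})^N\to(B_e^{\leq d})^r,\qquad(Q,f)\mapsto Q(\tau_S,f).$$
Let $Z=Z_{N,r,d}$ be its zero set. Let $Z^{\rm lc}\subseteq Z$ be the set of points that have a compact neighbourhood in $Z$.

\begin{lemma}\label{lemlc}
Let $\Sigma\supsetneq S$ be such that $\T_{\Sigma/S}$ has slopes $\leq0$, and let $f=(\tau_y)_{y\in\Sigma\setminus S}$, for any choice of the $\tau_y$. Then $(Q,f)\in Z_{N,r,d}^{\rm lc}$ for suitable $N,r,d$ and $Q$.
\end{lemma}
\begin{proof}
Choose $Q$ such that the entries of $Q(\tau_S,-)$ generate the ideal of relations of $f$ over $k_S$. Their Jacobian matrix at $f$ is a map $\O(\infty)^N\to\O(d\infty)^r$ with kernel $\T_{\Sigma/S}$. On global sections it induces the partial derivative of $\Psi$ with respect to $f$. By Lemma \ref{lemclosed}, and since $\Pi$ has finite dimension, the total derivative $\Psi'$ at $(Q,f)$ has finite-dimensional kernel and closed image. Let $\lambda$ be a continuous projection onto this kernel. By the open mapping theorem there is a $C>0$ with
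$$\|v\|\leq C\max(\|\Psi'v\|,\|\lambda v\|)\qquad\text{for all }v.$$
For $a,b$ in a sufficiently small closed ball around $(Q,f)$ we have
$$\|\Psi(a)-\Psi(b)-\Psi'(a-b)\|\leq\tfrac1{2C}\|a-b\|.$$
If $a$ and $b$ also lie in $Z$, it follows that $\|a-b\|\leq C\|\lambda a-\lambda b\|$. Bounded subsets of $\ker\Psi'$ are totally bounded, since $E$ is locally compact. So the intersection of $Z$ with the ball is complete and totally bounded, hence compact.
\end{proof}

If $F$ has a countable dense subset, for instance if $F=\mathbb C_p^\flat$, the next lemma is not needed. Let $F_0\subseteq F$ be the smallest complete and algebraically closed subfield such that $\Log(\m_{F_0})$ contains $t$ and the $t\tau_s$ for $s\in S$. It has a countable dense subset.

\begin{lemma}\label{lemdescent}
If $(Q,f)\in Z^{\rm lc}$, then $tf_i\in\Log(\m_{F_0})$ for all $i$.
\end{lemma}
\begin{proof}
Write $tf_i=\Log(y_i)$. Let $F_i$ be the smallest complete and algebraically closed subfield of $F$ containing $F_0(y_1,\dotsc,y_i)$. Suppose that $F_N\neq F_0$, and let $j$ be minimal with $F_j=F_N$.

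After multiplication by $t^d$, the equations $Q(\tau_S,f)=0$ become polynomial identities over $E$ between $t$, the $t\tau_s$ and the $\Log(y_i)$. They hold in $B_{F_N}$. So for every isometric automorphism $\sigma$ of $F_N$ over $F_{j-1}$, the point $(Q,(t^{-1}\Log(\sigma y_i))_i)$ lies in $Z$. By Lemma \ref{lemmove}, for all sufficiently small $c\in F_{j-1}$ there is such a $\sigma$ with $\sigma y_j=y_j+c$ for which this point lies in a fixed compact neighbourhood of $(Q,f)$. Since $\Log$ is a homeomorphism, some ball in $F_{j-1}$ is then relatively compact. This is impossible, because $F_{j-1}$ is non-trivially valued and has infinite residue field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsmall}]
By Lemma \ref{lemdescent}, each $Z_{N,r,d}^{\rm lc}$ is a separable metric space. It is therefore covered by countably many of the compact neighbourhoods of its points. By Lemma \ref{lemlc}, if $x\notin S$ is bound over $S$, then every element of $E^\times\tau_x$ is a coordinate of a point of one of these countably many spaces. The finitely many lines $E\tau_s$ with $s\in S$ are also countable unions of compact sets.
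\end{proof}

\begin{definition}
A well-ordered family $(x_i)$ in $X^\circ$ is a \emph{free sequence} over $S$ if each $x_i$ is free over every finite set $S'$ with $S\subseteq S'\subseteq S\cup\{x_j\mid j<i\}$.
\end{definition}

Subsequences of free sequences are free. The members of a free sequence are distinct and do not lie in $S$.

\begin{cor}\label{corexist}
There is an infinite free sequence over $S$. If $\#F>2^{\aleph_0}$, there is one of cardinality $\#F$.
\end{cor}
\begin{proof}
Compact subsets of the infinite-dimensional Banach space $B_e^{\leq1}$ are nowhere dense, and so is the subspace $E$. By Theorem \ref{thmsmall} and Baire's theorem, every finite free sequence can be extended. The theorem also shows that at most $2^{\aleph_0}$ points are bound over any given finite set. If $\#F>2^{\aleph_0}$, then $\#X^\circ=\#P_1=\#F$, so every free sequence of cardinality less than $\#F$ can be extended.
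\end{proof}

\section{Classes supported at closed points}\label{secclasses}

\subsection{Logarithmic forms}
In this subsection we fix a finite non-empty set $S\subset X^\circ$ and a free sequence $x_0,\dotsc,x_m$ over $S$. We put $U=X\setminus(S\cup\{\infty\})$, $\tau_i=\tau_{x_i}$, $R=E(\tau_1,\dotsc,\tau_m)$ and $\A=\O(\infty)^{m+1}$.

\begin{lemma}\label{lemneg}
Let $\Sigma\supseteq S\cup\{x_0,\dotsc,x_m\}$ be finite, and let $\T=\T_{\Sigma/S}^{>0}$.
\begin{enumerate}
\item The map $\T\to\A$, $D\mapsto(D\tau_i)_i$, is surjective, and surjective on global sections.
\item For $r\geq2$, the vector bundle $(\T^\vee)^{\otimes r}/(\A^\vee)^{\otimes r}$ has no non-zero global sections.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_i=S\cup\{x_0,\dotsc,x_{i-1}\}$. Then $\T_{\Sigma/S_i}^{>0}\subseteq\T$. By Theorem \ref{thmfree}, $\T$ has a global section that kills $\tau_0,\dotsc,\tau_{i-1}$ and takes any prescribed value in $B_e^{\leq 1}$ on $\tau_i$. This gives surjectivity on global sections, and (1) follows because $\A$ is globally generated.

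Let $\N$ be the kernel of $\T\to\A$. From (1) and $H^1(X,\T)=0$ we get $H^1(X,\N)=0$. So $\N^\vee$ has slopes $\leq0$, while $\A^\vee$ and $\T^\vee$ have slopes $<0$. The bundle in (2) has a filtration with graded pieces $(\A^\vee)^{\otimes i}\otimes\N^\vee\otimes(\T^\vee)^{\otimes(r-1-i)}$ for $0\leq i<r$. For $r\geq2$ they all have slopes $<0$.
\end{proof}

\begin{lemma}\label{lemindep}
The images of $\tau_1,\dotsc,\tau_m$ in $C_{x_0}$ are algebraically independent over $E$. In particular, $R$ is a rational function field in the $\tau_i$, and $R\subset\O_{x_0}$.
\end{lemma}
\begin{proof}
Otherwise let $Q\neq0$ be a polynomial of minimal degree with $Q(\tau_1,\dotsc,\tau_m)=\tau_0g$ for some $g\in\O_{x_0}$. Choose $\Sigma$ as in Lemma \ref{lemneg} such that $g$ is zero or a $\Sigma$-monomial. For $1\leq i\leq m$ there is a $D\in H^0(X,\T)$ with $D\tau_j=\delta_{ij}$ for $0\leq j\leq m$. By Remark \ref{remmono}, $(\partial_iQ)(\tau_1,\dotsc,\tau_m)=\tau_0Dg$ lies in $\m_{x_0}$. By minimality all $\partial_iQ$ vanish. So $Q$ is a non-zero constant, which is absurd.
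\end{proof}

Let $K^M_*$ denote Milnor $K$-theory. For a field $k\supseteq E$ we have the homomorphism $\dlog:K_n^M(k)_\Q\to\Omega^n_{k/E}$ sending $\{g_1,\dotsc,g_n\}$ to $\dlog g_1\wedge\dotsb\wedge\dlog g_n$. We normalize the tame symbol $\partial_x$ so that $\partial_x\{\tau_x,g_1,\dotsc,g_n\}=\{\bar g_1,\dotsc,\bar g_n\}$ for units $g_i$ at $x$.

\begin{prop}\label{propreg}
Let $n\geq1$ and $\beta\in K_n^M(R)_\Q$, and let $\bar\beta$ be its image in $K_n^M(C_{x_0})_\Q$. If $\bar\beta$ maps to zero in $N_n(U)_\Q$, then $\dlog\beta=0$ in $\Omega^n_{R/E}$.
\end{prop}
\begin{proof}
{\it Claim.} There is an $\alpha\in K^M_{n+1}(L)_\Q$ with $\partial_{x_0}\alpha=\bar\beta$ and $\partial_x\alpha=0$ for all other closed points $x\in U$.

By \eqref{eqloc} there is an element of $K_{n+1}(L)_\Q$ with these boundaries. By \cite{Sou}, for any field $k$ the group $K_r(k)_\Q$ is the direct sum of eigenspaces for the Adams operation $\psi^2$, and $K_r^M(k)_\Q$ maps isomorphically onto the eigenspace for $2^r$. Moreover, $\partial_x\psi^2=2\psi^2\partial_x$. Indeed, we may check this on the completion $C_x(\!(\tau_x)\!)$, whose $K_{n+1}$ is generated by the image of $K_{n+1}(C_x[\![\tau_x]\!])$ and by $\{\tau_x\}\cdot K_n(C_x)$. On symbols, the boundary map is the tame symbol up to a sign depending only on $n$. So the component in the eigenspace for $2^{n+1}$ has the required property, up to this sign. The claim is proved.

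\smallskip
Choose a finite set $\Sigma_0\ni x_0$ such that $\alpha$ is a $\Q$-linear combination of symbols with entries in $E^\times\cup\{\tau_y\mid y\in\Sigma_0\}$. Let $\omega=\dlog\alpha\in\Omega^{n+1}_{L/E}$. It is a $\Q$-linear combination of exterior products of the $\dlog\tau_y$ with $y\in\Sigma_0$. Put
$$\omega_{x_0}=\dlog\tau_0\wedge\dlog\beta,\qquad\omega_x=0\ \text{ for }x\neq x_0.$$

Let $x\in\Sigma_0\setminus S$. Since $\{\tau_x,\tau_x\}$ is torsion, we can write $\alpha=\{\tau_x\}\cdot\alpha'+\alpha''$, where $\alpha'$ and $\alpha''$ are combinations of symbols of units at $x$. The reduction of $\alpha'$ is $\partial_x\alpha$. The kernel of $\Omega^n_{\O_x/E}\to\Omega^n_{C_x/E}$ is $\tau_x\Omega^n_{\O_x/E}+d\tau_x\wedge\Omega^{n-1}_{\O_x/E}$. Hence the claim implies that $\omega-\omega_x$ is a finite sum of terms
\begin{equation}\label{eqterms}
a\,dg_0\wedge\dotsb\wedge dg_n\qquad\text{with }a\in\O_x\text{ and }g_i\in\O_x\setminus\{0\}.
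\end{equation}
Choose $\Sigma\supseteq\Sigma_0\cup S\cup\{x_0,\dotsc,x_m\}$ so large that all $g_i$ occurring here, for the finitely many $x\in\Sigma_0\setminus S$, are $\Sigma$-monomials. Let $\T=\T^{>0}_{\Sigma/S}$.

All of the above forms lie in the subspace $L\otimes_{k_\Sigma}\Omega^{n+1}_{k_\Sigma/E}$ of $\Omega^{n+1}_{L/E}$. By evaluation on derivations we view them as rational sections of $(\T^\vee)^{\otimes(n+1)}$. By Remark \ref{remmono}, the terms \eqref{eqterms} are regular at $x$. The rational section $\dlog\tau_y$ of $\T^\vee$ is regular away from $y$, in particular at $\infty$, and it is zero for $y\in S$. Altogether, $\omega$ is regular on $X\setminus\{x_0\}$, and $\omega-\omega_{x_0}$ is regular at $x_0$.

Write $\dlog\beta=\sum_Ib_I\,d\tau_I$ with $b_I\in R$, where $I$ runs through the subsets of $\{1,\dotsc,m\}$ of cardinality $n$. The subbundle $\A^\vee\subseteq\T^\vee$ is $\bigoplus_i\O(-\infty)\,d\tau_i$. Therefore
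$$\omega_{x_0}=\sum_I\tau_0^{-1}b_I\,d\tau_0\wedge d\tau_I$$
is a rational section of $(\A^\vee)^{\otimes(n+1)}$. By Lemma \ref{lemindep} it has at most a simple pole at $x_0$. It follows that the image of $\omega$ in $(\T^\vee)^{\otimes(n+1)}/(\A^\vee)^{\otimes(n+1)}$ is regular everywhere, so it vanishes by Lemma \ref{lemneg}(2). Thus $\omega$ is a global section of $(\A^\vee)^{\otimes(n+1)}\otimes\O(x_0)$. This is a sum of line bundles of degree $-n<0$, so the section $\omega$ is zero.

Consequently $\omega_{x_0}$ is regular at $x_0$, which means that all $b_I$ lie in $\m_{x_0}$. They belong to the field $R\subset\O_{x_0}$, and hence they are zero.
\end{proof}

\subsection{The $K$-groups}

\begin{thm}\label{thmrank}
For every non-empty open $U\subseteq X$ and every $n\geq1$, the kernel $N_n(U)$ of $K_n(U)\to K_n(L)$ has rank $\#F$.
\end{thm}
\begin{proof}
The fields $L$ and $C_x$ have cardinality at most $\#F$, and so do their $K$-groups and the set $X^\circ$. By \eqref{eqloc}, the rank is at most $\#F$. The same sequence shows that $N_n(U)\to N_n(U')$ is surjective for $\emptyset\neq U'\subseteq U$. We may thus assume that $U=X\setminus(S\cup\{\infty\})$ for a finite non-empty $S\subset X^\circ$.

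Let $(x_i)$ be a free sequence over $S$ as in Corollary \ref{corexist}, indexed by an ordinal, and let $\tau_i=\tau_{x_i}$. Consider the symbols
$$\beta_{i,a}=\{\tau_1,\dotsc,\tau_{n-1},\tau_i-a\}\qquad\text{for }i\geq n\text{ and }a\in E.$$
In both cases of the corollary there are $\#F$ pairs $(i,a)$. By Lemma \ref{lemindep}, the $\tau_i$ with $i\geq1$ are algebraically independent over $E$. So the forms
$$\dlog\beta_{i,a}=\dlog\tau_1\wedge\dotsb\wedge\dlog\tau_{n-1}\wedge\frac{d\tau_i}{\tau_i-a}$$
are linearly independent over $\Q$. Applying Proposition \ref{propreg} to finite subsequences containing $x_0$, we see that the images of the $\bar\beta_{i,a}\in K_n^M(C_{x_0})$ in $N_n(U)_\Q$ are linearly independent.
\end{proof}

\begin{thm}\label{thmmain}
\begin{enumerate}
\item We have $K_0(X/E)\cong\Z$. For every $n\geq1$, the group $K_n(X/E)$ is a $\Q$-vector space of dimension $\#F$.
\item For every non-empty open $U\subseteq X$, the group $SK_1(U)$ is a $\Q$-vector space of dimension $\#F$. In particular, $K_1(X)$ and $K_1(B_e)$ are both isomorphic to $E^\times\oplus\Q^{(\#F)}$.
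\end{enumerate}
\end{thm}
\begin{proof}
For (1), by Proposition \ref{propfinite} it remains to compute the dimension. As for any field extension, $K_n(E)_\Q\to K_n(L)_\Q$ is injective, by specialization and transfer. So $N_n(X)_\Q$ meets the image of $K_n(E)_\Q$ trivially, and it embeds into $K_n(X/E)$. By Theorem \ref{thmrank} the dimension is at least $\#F$. It is at most $\#F$, because this bounds the cardinalities of $K_n(X)$ and $K_{n-1}(E)$.

Part (2) follows from Corollary \ref{corsk} and Theorem \ref{thmrank}, together with $B_e^\times=E^\times$.
\end{proof}

\begin{remark}
The map $K_n(E)^2\to K_n(X)$ given by multiplication with the classes of $\O$ and $\O(1)$, which is an isomorphism for the projective line, is not surjective for any $n\geq1$. Indeed, its image restricts on $\Spec B_e$ to classes coming from $K_n(E)$. For $n=1$ it is not injective either. If $\zeta\in E$ is a root of unity, then $([\O(1)]-[\O])\cdot\zeta$ is a torsion element of $SK_1(X)$, and hence is zero.
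\end{remark}

\subsection{Matrices over $B_e$}
For $n=1$ our classes are represented by $2\times2$-matrices. Two elements of $B_e$ without a common zero generate the unit ideal, so they form the first row of a matrix in $\SL_2(B_e)$.

\begin{cor}\label{cormatrix}
Let $x_0,x_1$ be a free sequence over some $S$. Then every matrix in $\SL_2(B_e)$ with first row $(\tau_{x_1},\tau_{x_0})$ has infinite order in $SK_1(B_e)$. In particular, for every $r\geq2$ the group $\SL_r(B_e)$ is neither perfect nor generated by elementary matrices.
\end{cor}
\begin{proof}
Write $f=\tau_{x_0}$ and $g=\tau_{x_1}$, and let $\gamma=\left(\begin{smallmatrix}g&f\\a&b\end{smallmatrix}\right)$ be the matrix. Reduction of the first coordinate is a surjection $B_e^2\to C_{x_0}$, under which $\gamma$ lifts multiplication by $\bar g$. On the kernel $fB_e\oplus B_e$ it acts through $\left(\begin{smallmatrix}g&1\\af&b\end{smallmatrix}\right)$. This matrix has determinant one and an entry equal to $1$, so it is a product of elementary matrices. Hence the class of $\gamma$ is the image of $\bar g\in K_1(C_{x_0})$ in $K_1(B_e)$. Since $\dlog g\neq0$, it has infinite order by Proposition \ref{propreg}. Elementary matrices and commutators have trivial class in $K_1(B_e)$, and the last assertion follows.
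\end{proof}

\begin{remark}
Our free points are obtained from Baire's theorem or by counting. The method does not decide whether a given class vanishes, for example the image of $p\in C_\infty^\times$ in $SK_1(X)$.
\end{remark}

\appendix
\section{Two lemmas on valued fields}

\subsection{Integral differential forms}
We use N\'eron's desingularization theorem \cite[Section 3.6]{BLR} in the following form. Let $A\subseteq A'$ be discrete valuation rings containing $\Q$ and having a common uniformizer. Then $A'$ is a filtered colimit of smooth $A$-algebras. In particular, $\Omega_{A'/A}$ is torsion-free.

\begin{lemma}\label{lemneron}
Let $O$ be a discrete valuation ring containing $E$, with maximal ideal $\m$ and fraction field $L$. Let $k\subseteq L$ be a subfield containing $E$, and let $O_k=k\cap O$. Then in $\Omega_{L/E}$ we have
$$O\,dO\cap L\,dk\subseteq O\,dO_k+\m\dlog k^\times.$$
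\end{lemma}
\begin{proof}
Let $\omega$ belong to the left hand side, and let $\tau$ be a uniformizer of $O$. A lift of $\omega$ to $\Omega_{O/E}$ maps to a torsion element of $\Omega_{O/O_k}$. So $\omega\in O\,dO_k$ whenever $\Omega_{O/O_k}$ is torsion-free. This is the case if $O_k$ contains a uniformizer of $O$. It is also the case if $O_k=k$, because $O$ is then a filtered colimit of smooth algebras over $k[\tau]_{(\tau)}$.

In the remaining case, a uniformizer of $O_k$ has the form $\varpi=\tau^e\gamma$ with $\gamma\in O^\times$. Let $O'$ be a localization of the \'etale $O$-algebra $O[T]/(T^e-\gamma)$ at a maximal ideal. Then $\tau'=\tau T$ satisfies $\tau'^e=\varpi$, and it is a common uniformizer of the discrete valuation rings $O_k[\tau']\subseteq O'$. By the case already treated,
$$\omega\in O'\,dO_k+O'\,d\tau'=O'\cdot(O\,dO_k+\m\dlog\varpi).$$
The lemma follows since $O'$ is faithfully flat over $O$.
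\end{proof}

\subsection{Automorphisms close to the identity}

\begin{lemma}\label{lemmove}
Let $M\subset M'$ be complete, algebraically closed and non-trivially valued fields. Let $y\in M'\setminus M$ be such that the algebraic closure of $M(y)$ is dense in $M'$. Let $y_1,\dotsc,y_N\in M'$ and $\epsilon>0$. Then for every sufficiently small $c\in M$ there is an isometric automorphism $\sigma$ of $M'$ over $M$ with $\sigma y=y+c$ and $|\sigma y_i-y_i|<\epsilon$ for all $i$.
\end{lemma}
\begin{proof}
If $|c|$ is smaller than the distance from $y$ to $M$, then $|y+c-a|=|y-a|$ for all $a\in M$. So $y\mapsto y+c$ defines an isometric automorphism $\sigma_c$ of $M(y)$, and of its closure $H$ in $M'$. As $c\to0$ we have $\sigma_ch\to h$ for all $h\in M(y)$, and hence for all $h\in H$.

The separable closure of $H$ is dense in $M'$, and we are looking for isometries. We may thus assume that all $y_i$ lie in a finite separable extension $H(\theta)$. Let $Q$ be the minimal polynomial of $\theta$ over $H$, and let $\theta_c\in M'$ be a root of $\sigma_cQ$ closest to $\theta$. Since $(\sigma_cQ)(\theta)\to0$, we have $\theta_c\to\theta$. We extend $\sigma_c$ to $H(\theta)$ by $\theta\mapsto\theta_c$, and then to an automorphism of the algebraic closure of $H$. It is isometric because $H$ is complete, so it extends to $M'$. Each $y_i$ is a polynomial in $\theta$ over $H$, and therefore $\sigma_cy_i\to y_i$.
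\end{proof}

\end{document}
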